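\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T^\delta}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short derivation of the macroscopic model for growth of plant tissues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boudaoud, Kiss and Ptashnyk obtained a tissue-scale model of plant growth by homogenizing a cell-scale model that couples elasticity and growth. The main step is the strong convergence of the growth tensor. We give a short proof under the same assumptions. The growth tensor is frozen in the elasticity equations, and Gronwall's lemma is applied to its distance from its weak limit. The convergence proof needs no translation estimates and no Korn inequality with variable coefficients. Explicit solutions show that the original statement has to be corrected in a pressure term, in the boundary load, and in the uniqueness assertion. We prove the corrected statement.
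\end{abstract}

\maketitle

\section{Introduction}

A plant tissue grows because the walls of its cells yield to turgor pressure. The growth of an organ therefore depends on mechanics at a much smaller scale, and homogenization is a natural way to connect the two.

Boudaoud, Kiss and Ptashnyk \cite{BKP} did this for a model that combines the multiplicative decomposition of the deformation gradient \cite{RHM} with Lockhart's law \cite{Lockhart}. Their main result, \cite[Theorem~3.1]{BKP}, gives the limit problem as the cell size $\delta$ tends to zero, assuming a cell-wise bound on the displacement gradient.\footnote{All numbers of statements and equations in \cite{BKP}, and all our comments on that paper, refer to the arXiv version of February 2023.} The difficulty is to show that the growth tensor converges strongly. In \cite{BKP} the translations of the growth tensor, the strain and the stress are estimated in space and time, and the Fr\'echet--Kolmogorov and Simon theorems are applied. These estimates rest on a Korn inequality with discontinuous coefficients. Such inequalities hold for continuous coefficients and a clamped part of the boundary \cite{Neff,Pompe}, but can fail for measurable coefficients \cite{NP}. We know of no other proof for this model. Related couplings are treated in \cite{Pta,PS} for cell wall chemistry and in \cite{Eden,GP,WP} for evolving microstructures.

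Our proof has two steps. At a fixed time we replace the growth tensor by a step function that does not depend on $\delta$. The classical Korn inequality then bounds the oscillations of the unfolded displacement gradient by those of the growth tensor (Lemma~\ref{lem:freeze}). The growth law turns this bound into $m(t)\le C\int_0^t m(s)\,ds$, where $m$ is the asymptotic distance of the growth tensor from its weak limit. Hence $m=0$ (Lemma~\ref{lem:strong}).

The ingredients are classical. Coefficients are frozen as in the proof of G\aa rding's inequality \cite{Garding}. We test with a localized difference as in \cite{BM}, using the correctors of \cite{Allaire}. Propagation of compactness in time is familiar from viscoelasticity \cite{FD}. From \cite{BKP} we take the model, the unit cell problems, the identification of the limit by two-scale test functions, the uniqueness argument, and the idea of closing an elliptic estimate by the growth law. No result of \cite{BKP} is used.

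We prove convergence under the assumptions of \cite[Theorem~3.1]{BKP}, for any final time, both growth laws and all the boundary conditions. The printed conclusion cannot be kept word for word, because it is false in three respects.
\begin{enumerate}
\item In \cite{BKP} two forms of the pressure term are identified by means of the Piola identity, which a growth tensor need not satisfy. We treat both forms. Their limits are the two weak formulations \cite[(63), (64)]{BKP}.
\item The boundary load contains boundary values of the growth tensor. It must be understood as the weak limit of the microscopic loads, and this limit can depend on the subsequence.
\item Uniqueness can fail for long times, as can the macroscopic Korn inequality \cite[(65)]{BKP} from which it is deduced. We prove uniqueness when that inequality holds, in particular for short times and, for all times, in a clamped planar tissue.
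\end{enumerate}

Section~\ref{sec:micro} contains the microscopic model and the convergence results, and section~\ref{sec:macro} the main theorem. The counterexamples for (1)--(3) are in section~\ref{sec:examples} and play no part in the proof. The classical results that we use are stated as (A1)--(A3) in the appendix.

\section{Microscopic model for plant tissue growth}\label{sec:micro}

\subsection{Formulation of the microscopic model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, with boundary divided into $\Gamma_D$ and $\Gamma_N$. The unit cell $Y$ is the open parallelepiped spanned by a basis of a lattice $\Xi$. The voids $Y_c$ are finitely many Lipschitz domains with disjoint closures in $Y$, and the wall $Y_w=Y\setminus\overline Y_c$ is connected. Put $\Gamma=\partial Y_c$ and $\theta=|Y_w|/|Y|$.

The parameter $\delta$ runs through a sequence tending to zero. A cell $\delta(Y+\xi)$, $\xi\in\Xi$, is \emph{complete} if it lies in $\Omega$ and its voids have distance at least $\kappa\delta$ from $\partial\Omega$, where $\kappa>0$ is fixed. Removing the closed voids of the complete cells from $\Omega$ gives $\Omega^\delta$, with outer normal $N$ and inner boundary $\Gamma^\delta$. The part of $\Omega$ outside the closures of the complete cells is a boundary layer $\Lambda_\delta$ of width $O(\delta)$. We write $\|\cdot\|_A$ for the norm of $L^2(A)$. Constants $c,C>0$ do not depend on $\delta$ or $t$.

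\begin{assumption}\label{ass}
For some $\gamma\in(0,1)$, the elasticity tensor $\E$ belongs to $C^\gamma(\overline\Omega;L^\infty_{\rm per}(Y))$, has the minor and major symmetries, and is uniformly positive definite on symmetric matrices. The force and the pressures satisfy $f\in C^\gamma([0,T]\times\partial\Omega)$, $P_1\in C^\gamma([0,T];C^1(\overline\Omega))$ and $P_2\in C^\gamma([0,T]\times\overline\Omega\times\Gamma)$, with $P_2$ extended periodically.
\end{assumption}

Put $\E^\delta=\E(x,x/\delta)$ and $P_2^\delta=P_2(t,x,x/\delta)$. For matrices $U$ and $F$ let
\[
\ve(U,F)=\sym\big((I+U)F^{-1}\big)-I,\qquad \cof F=(\det F)F^{-T}.
\]
The unknowns are the displacement $u^\delta$ and the growth tensor $F^\delta$. The elastic strain is $\ve(\nabla u^\delta,F^\delta)$ and the stress is $\sigma^\delta=\E^\delta\ve(\nabla u^\delta,F^\delta)$. In each $\delta(Y+\xi)\cap\Omega$ the growth law reads
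\begin{equation}\label{growth}
\partial_tF^\delta=g\Big(\fint_{\delta(Y_w+\xi)\cap\Omega}\mathbb B(x,x/\delta)\,\ve(\nabla u^\delta,F^\delta)\,dx\Big)F^\delta,\qquad F^\delta(0)=I .
\end{equation}
Here $\mathbb B=\E$ for stress based growth and $\mathbb B$ is the identity for strain based growth. The matrix $g(A)$ is $\eta[A-\tau]_+$ with its entries truncated to $[-M,M]$, where $\eta$ is the extensibility and $\tau$ is a symmetric threshold matrix. The positive part $[\,\cdot\,]_+$ is the projection onto the convex cone of positive semidefinite matrices, so $g$ is bounded and Lipschitz. It follows that $F^\delta$ is constant on each cell, is Lipschitz in $t$ uniformly in $\delta$ and $x$, and takes values in the compact set
\[
\K=\big\{H:\ \det H>0,\ \ |H-I|_{\rm op}\le e^{dMT}-1,\ \ |H^{-1}-I|_{\rm op}\le e^{dMT}-1\big\}.
\]

As in \cite{BKP}, let $V_0\subset H^1(\Omega)^d$ be defined by one of the following conditions:
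\begin{itemize}
\item $v=0$ on $\Gamma_D$;
\item $v\cdot N=0$ on $\Gamma_D$ and, if $\Gamma_D$ has an axis of rotation, the component of $\int_\Omega(\nabla v-\nabla v^T)\,dx$ about this axis vanishes;
\item $\Gamma_D=\emptyset$ and $\int_\Omega(\nabla v-\nabla v^T)\,dx=0$.
\end{itemize}
By the divergence theorem these conditions involve only the trace of $v$ on $\partial\Omega$. Let $\Pi$ be the orthogonal projection of $\R^d$ onto the constant vectors in $V_0$, and
\[
V=\Big\{v\in V_0:\ \Pi\int_\Omega v\,dx=0\Big\},\qquad V_\delta=\Big\{v\in V_0:\ \Pi\int_{\Omega^\delta}v\,dx=0\Big\}.
\]
Since $1_{\Omega^\delta}\wto\theta$ in $L^2(\Omega)$, Rellich's theorem gives $|\fint_{\Omega^\delta}v-\fint_\Omega v|\le o(1)\|v\|_{H^1(\Omega)}$. Therefore
\begin{equation}\label{spaces}
\text{one passes between $V$ and $V_\delta$ by adding to $v$ a constant of size $o(1)\|v\|_{H^1(\Omega)}$.}
\end{equation}
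In particular the Poincar\'e inequality $\|v\|_{H^1(\Omega)}\le C\|\nabla v\|_\Omega$ on $V$ also holds on $V_\delta$ for small $\delta$.

The equilibrium equations \cite[(7)]{BKP} are $\Div(\sigma^\delta\cof F^\delta)=0$ in $\Omega^\delta$, with traction $-(P_1+\delta P_2^\delta)\cof F^\delta N$ on $\Gamma^\delta$ and $|\cof F^\delta N|f$ on $\Gamma_N$. In \cite[(11)]{BKP} they are rewritten using the Piola identity $\Div\cof F^\delta=0$. We cover the original equations by $\lambda=1$ and the rewritten ones by $\lambda=0$, setting
\[
\chi^\delta=1_{\Omega^\delta}-\lambda,\qquad b^\delta=(1-\lambda)P_1\cof F^\delta N+1_{\Gamma_N}|\cof F^\delta N|\,f\quad\text{on }\partial\Omega .
\]

\begin{definition}
A weak solution is a pair $u^\delta\in L^2(0,T;V_\delta)$, $F^\delta\in W^{1,\infty}(0,T;L^2(\Omega))^{d\times d}$ that satisfies \eqref{growth} and, for a.a.\ $t$ and all $\varphi\in V_\delta$,
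\begin{equation}\label{weak}
\int_{\Omega^\delta}\sigma^\delta\cof F^\delta:\nabla\varphi+\int_\Omega\chi^\delta P_1\cof F^\delta:\nabla\varphi=\ell^\delta(\varphi),
\end{equation}
where
\[
\ell^\delta(\varphi)=\int_{\partial\Omega}b^\delta\cdot\varphi-\int_\Omega\chi^\delta\cof F^\delta\,\nabla P_1\cdot\varphi-\delta\int_{\Gamma^\delta}P_2^\delta\cof F^\delta N\cdot\varphi .
\]
\end{definition}

For $\lambda=0$ this is \cite[(12)]{BKP}, with the factor $\det F^\delta$ restored in front of $P_1I$, where it is missing by a misprint. For $\lambda=1$ we have applied the divergence theorem in each void, where $F^\delta$ is constant. The values of $u^\delta$ and $\varphi$ in the voids play no role, and we fix those of $u^\delta$ by the extension (A1). The trace inequality in (A3) gives
\begin{equation}\label{load}
|\ell^\delta(\varphi)|\le C\big(\|\varphi\|_\Omega+\delta\|\nabla\varphi\|_\Omega+\|\varphi\|_{\partial\Omega}\big).
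\end{equation}

Let $\T$ be the unfolding operator and $U^\delta=\T(\nabla u^\delta)$. Throughout, we consider weak solutions that satisfy the hypothesis \cite[(22)]{BKP} of \cite[Theorem~3.1]{BKP}, namely
\begin{equation}\label{bound}
\|U^\delta\|_{L^\infty((0,T)\times\Omega;L^2(Y_w))}\le C .
\end{equation}
The functions $U^\delta(t,x,\cdot)$ lie in $X$, the closure in $L^2(Y)^{d\times d}$ of the space of gradients of extended functions. By (A1) the norms $\|\cdot\|_Y$ and $\|\cdot\|_{Y_w}$ are equivalent on $X$, so \eqref{bound} also holds with $Y$ in place of $Y_w$.

\subsection{A priori estimate and convergence results}

We need Korn's inequality only for a constant growth tensor.

\begin{lemma}\label{lem:korn}
The following estimates hold uniformly for constant $H\in\K$.
\begin{itemize}
\item[(a)] $\|\nabla w\|_{\Omega^\delta}\le C\|\sym(\nabla wH^{-1})\|_{\Omega^\delta}$ for $w\in H^1_0(\Omega)^d$.
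\item[(b)] $|A|+\|\nabla w\|_{Y_w}\le C\|A+\sym(\nabla wH^{-1})\|_{Y_w}$ for symmetric $A$ and $w\in H^1_{\rm per}(Y_w)^d$.
\item[(c)] $\|\nabla w\|_D\le C\|\sym(\nabla wH^{-1})\|_D$ if $D$ is star-shaped with respect to a ball $B$ on which $w\in H^1(D)^d$ vanishes. Here $C$ depends only on $\K$ and on a bound for $\diam D/\diam B$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H^T\sym(\nabla wH^{-1})H=\sym\nabla(H^Tw)$, we may assume $H=I$. Then (c) is contained in (A2). For (a) and (b), extend $w$, respectively $Ay+w$, into the voids by (A1). Now use $\int|\nabla v|^2\le2\int|\sym\nabla v|^2$, valid for $v$ periodic or zero on the boundary, and the orthogonality of periodic gradients to constants.
\end{proof}

Hypothesis \eqref{bound} says nothing about $\Lambda_\delta$. We reach this layer from the complete cells by adding one cell at a time.

\begin{lemma}\label{lem:apriori}
For small $\delta$ we have $\|u^\delta\|_{L^\infty(0,T;H^1(\Omega))}\le C$.
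\end{lemma}

\begin{proof}
Fix $t$ and put $v=u^\delta(t)$ and $S=\sym(\nabla v\,F^\delta(t)^{-1})$. Let $Z$ be a cell that meets $\Lambda_\delta$. As $\Omega$ is Lipschitz, there is a complete cell $Z_0$ within distance $C\delta$ such that all segments from $Z\cap\Omega$ to $Z_0$ lie in $\Omega$. Their union $D$ is open and star-shaped with respect to $Z_0$.

List the cells that meet $D$ as $Z_0,\dots,Z_n$, $n\le C$, in order of nondecreasing $\ell^1$ lattice distance from $Z_0$. Let $D_k$ be the interior of $D\cap(\overline Z_0\cup\dots\cup\overline Z_k)$. A segment from $\overline Z_i$ to $Z_0$ is covered by $\overline Z_i$ and closed cells of smaller distance. Hence each $D_k$ is star-shaped with respect to $Z_0$.

By (A2), $v|_{D_{k-1}}$ has an extension $\tilde v$ with $\|\nabla\tilde v\|_{\R^d}\le C\|\nabla v\|_{D_{k-1}}$. In $D_k$ the function $v-\tilde v$ vanishes a.e.\ outside $Z_k$, and $F^\delta(t)$ is constant on $Z_k$. Lemma~\ref{lem:korn}(c) applied to $v-\tilde v$ thus gives
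\[
\|\nabla v\|_{D_k}\le C\big(\|S\|_D+\|\nabla v\|_{D_{k-1}}\big),\qquad\text{and so}\qquad \|\nabla v\|_{Z\cap\Omega}\le C\big(\|S\|_D+\|\nabla v\|_{Z_0}\big).
\]
We square and sum over $Z$. The sets $D$ have bounded overlap, and $\|\nabla v\|_{\Omega\setminus\Lambda_\delta}\le C$ by \eqref{bound}. With Poincar\'e's inequality we obtain $\|v\|_{H^1(\Omega)}\le C(1+\|S\|_{\Omega^\delta})$. On the other hand, $\varphi=v$ in \eqref{weak} gives $\|S\|^2_{\Omega^\delta}\le C\|v\|_{H^1(\Omega)}$. The two estimates imply the claim.
\end{proof}

We call a time \emph{regular} if \eqref{growth}, \eqref{weak}, \eqref{bound} and the bound of Lemma~\ref{lem:apriori} hold at that time for all small $\delta$ of the sequence. Almost every time is regular. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $L^2(\Omega\times Y;dx\,dy/|Y|)$. For $U\in L^2(\Omega\times Y)^{d\times d}$ and measurable $H:\Omega\to\K$ define
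\[
\Sigma(U,H)=\big(1_{Y_w}\E\,\ve(U,H)+(1_{Y_w}-\lambda)P_1I\big)\cof H,\qquad
\mathcal R(U,H)=g\Big(\fint_{Y_w}\mathbb B\,\ve(U,H)\,dy\Big)H .
\]
Since $\E$ and $P_1$ are uniformly continuous in $x$ and $|\Lambda_\delta|\to0$, unfolding \eqref{weak} and \eqref{growth} at a regular time gives
\begin{equation}\label{unfolded}
\big\langle\Sigma(U^\delta,F^\delta),\T\nabla\varphi^\delta\big\rangle-\ell^\delta(\varphi^\delta)\to0,\qquad \|\partial_tF^\delta-\mathcal R(U^\delta,F^\delta)\|\to0,
\end{equation}
whenever $\varphi^\delta\in V_\delta$ is bounded in $H^1(\Omega)$ and $\|\nabla\varphi^\delta\|_{\Lambda_\delta}\to0$. Replacing first $F^\delta$ by $H$, with the help of \eqref{bound}, and then $U^\delta$ by $U$, we also find
\begin{equation}\label{lip}
\|\Sigma(U^\delta,F^\delta)-\Sigma(U,H)\|+\|\mathcal R(U^\delta,F^\delta)-\mathcal R(U,H)\|\le C\big(\|U^\delta-U\|+\|F^\delta-H\|\big).
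\end{equation}
By (A3), at a regular time $t$ every subsequence has a further subsequence along which
\begin{equation}\label{cluster}
u^\delta(t)\wto v\ \text{ in }H^1(\Omega),\qquad U^\delta(t)\wto U=\nabla v+\nabla_yv_1\ \text{ in }L^2(\Omega\times Y),
\end{equation}
with $v_1\in L^2(\Omega;H^1_{\rm per}(Y))^d$. By \eqref{spaces}, $v\in V$.

The next lemma is the main estimate. A \emph{step function} is a function that is constant on each of finitely many disjoint open sets $\Omega_j\subset\Omega$ covering $\Omega$ up to a null set.

\begin{lemma}\label{lem:freeze}
Let $t$ be regular. Along any subsequence satisfying \eqref{cluster}, and for every step function $H:\Omega\to\K$,
\[
\limsup_{\delta\to0}\|U^\delta(t)-U\|\le C\limsup_{\delta\to0}\|F^\delta(t)-H\| ,
\]
where $C$ is independent of $t$, of $H$ and of the subsequence.
\end{lemma}

\begin{proof}
We omit $t$ and put $W^\delta=U^\delta-U$. Then $W^\delta\wto0$, and $W^\delta$ is bounded in $L^\infty(\Omega;X)$. Take $\phi_n\in C_c^\infty(\Omega;C^\infty_{\rm per}(Y))^d$ converging to $v_1$ in $L^2(\Omega;H^1(Y))$ and set
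\[
w^\delta=u^\delta-v-\delta\phi_{n(\delta)}(x,x/\delta).
\]
If $n(\delta)\to\infty$ slowly enough, then $w^\delta$ is bounded in $H^1(\Omega)$, $\|w^\delta\|\to0$ and $\|\T\nabla w^\delta-W^\delta\|\to0$. Fix $\rho\in C_c^\infty(\bigcup_j\Omega_j)$ with $0\le\rho\le1$. Then $\|\T\nabla(\rho^kw^\delta)-\rho^kW^\delta\|\to0$ for $k=1,2$.

We apply Lemma~\ref{lem:korn}(a) to each $1_{\Omega_j}\rho w^\delta$, unfold, and add the squares. Since $W^\delta$ takes values in $X$, this gives
\begin{equation}\label{localkorn}
\|\rho W^\delta\|\le C\|\rho W^\delta\|_{\Omega\times Y_w}\le C\|\rho\sym(W^\delta H^{-1})\|_{\Omega\times Y_w}+o(1).
\end{equation}
Next we use in \eqref{unfolded} the test function $\rho^2w^\delta-\Pi\fint_{\Omega^\delta}\rho^2w^\delta$. Its load tends to zero by \eqref{load}, so $\langle\Sigma(U^\delta,F^\delta),\rho^2W^\delta\rangle\to0$. Also $\langle\Sigma(U,H),\rho^2W^\delta\rangle\to0$, because $W^\delta\wto0$. With \eqref{localkorn}, the ellipticity of $\E$ and \eqref{lip} we obtain
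\begin{align*}
c\|\rho W^\delta\|^2&\le\big\langle\Sigma(U^\delta,H)-\Sigma(U,H),\rho^2W^\delta\big\rangle+o(1)\\
&=\big\langle\Sigma(U^\delta,H)-\Sigma(U^\delta,F^\delta),\rho^2W^\delta\big\rangle+o(1)\le C\|F^\delta-H\|\,\|\rho W^\delta\|+o(1).
\end{align*}
The constants do not depend on $\rho$ or $H$. Finally, $\|(1-\rho)W^\delta\|\le C\|1-\rho\|$, which can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:strong}
Along a subsequence, $F^\delta(t)\to F(t)$ strongly in $L^2(\Omega)$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
The $F^\delta$ are uniformly bounded and uniformly Lipschitz in $t$. We can thus choose a subsequence with $F^\delta(t)\wto F(t)$ in $L^2(\Omega)$ for all $t$. The function
\[
m(t)=\limsup_{\delta\to0}\|F^\delta(t)-F(t)\|
\]
is Lipschitz. By the weak convergence and Fatou's lemma for bounded integrands,
\begin{equation}\label{fatou}
m(t)^2=\limsup_{\delta\to0}\big\langle F^\delta(t)-F(t),F^\delta(t)-I\big\rangle\le\int_0^t\limsup_{\delta\to0}\big\langle F^\delta(t)-F(t),\partial_tF^\delta(s)\big\rangle\,ds .
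\end{equation}
Fix a regular $s$. Choose a subsequence that realizes the last upper limit and satisfies \eqref{cluster} at time $s$. For any step function $H:\Omega\to\K$, \eqref{unfolded}, \eqref{lip} and Lemma~\ref{lem:freeze} give along this subsequence
\[
\limsup_{\delta\to0}\|\partial_tF^\delta(s)-\mathcal R(U,H)\|\le C\big(m(s)+\|F(s)-H\|\big).
\]
The function $\mathcal R(U,H)$ does not depend on $\delta$, so its scalar product with $F^\delta(t)-F(t)$ tends to zero. Hence the integrand in \eqref{fatou} is at most $Cm(t)\big(m(s)+\|F(s)-H\|\big)$. We take $H=F^{\delta'}(s)$ and let $\delta'\to0$, which bounds the integrand by $2Cm(t)m(s)$. Thus $m(t)\le2C\int_0^tm(s)\,ds$, and $m=0$ by Gronwall's lemma.
\end{proof}

\section{Derivation of macroscopic equations}\label{sec:macro}

\subsection{The unit cell problems and the macroscopic tensors}

Let $x\in\overline\Omega$, $H\in\K$, $p\in\R$, and let $A$ be symmetric. By Lemma~\ref{lem:korn}(b) and the Lax--Milgram theorem there is $w\in H^1_{\rm per}(Y_w)^d$, unique up to a constant, such that $e=A+\sym(\nabla_ywH^{-1})$ satisfies
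\begin{equation}\label{cell}
\int_{Y_w}\big(\E(x,y)e+pI\big):\big(\nabla_y\phi\,H^{-1}\big)\,dy=0\qquad\text{for all }\phi\in H^1_{\rm per}(Y_w)^d .
\end{equation}
Since $e$ is linear in $(A,p)$, we can define
\[
\ve_{\rm hom}=\frac1{|Y|}\int_{Y_w}e\,dy,\qquad \sigma_{\rm hom}=\frac1{|Y|}\int_{Y_w}\E\,e\,dy=\E_{\rm hom}A+K_{\rm hom}\,p .
\]
In terms of the cell solutions of \cite[(50), (51)]{BKP} we have $w=\sum_{i,j}A_{ij}\mathbf w^{ij}+p\mathbf v$, so these are the quantities of \cite[(52), (53), (58), (59)]{BKP}.

Taking $p=0$ and $\phi=w$ and using Lemma~\ref{lem:korn}(b), we get
\begin{equation}\label{elliptic}
\E_{\rm hom}A:A=\frac1{|Y|}\int_{Y_w}\E\,e:e\,dy\ge c|A|^2 .
\end{equation}
If we subtract \eqref{cell} for $H$ and $H'$ and test with the difference of the solutions, the same lemma gives $\|\nabla_y(w-w')\|_{Y_w}\le C(|A|+|p|)|H-H'|$. Hence the linear maps $(A,p)\mapsto\ve_{\rm hom}$ and $(A,p)\mapsto\sigma_{\rm hom}$ are bounded and Lipschitz in $H\in\K$, uniformly in $x$.

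In the macroscopic problem $\ve_{\rm hom}$ and $\sigma_{\rm hom}$ are evaluated at $H=F$, $A=\ve(\nabla u,F)$ and $p=P_1$. They depend on $u$ only through $\sym(\nabla uF^{-1})$. We put $G=g(\theta^{-1}\sigma_{\rm hom})$ for stress based growth, $G=g(\theta^{-1}\ve_{\rm hom})$ for strain based growth, and $\mathbf P_2=|Y|^{-1}\int_\Gamma P_2N\,d\gamma_y$.

\subsection{Rigorous derivation of the macroscopic model}

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold, let $\lambda\in\{0,1\}$, and let $(u^\delta,F^\delta)$ be weak solutions satisfying \eqref{bound}.

{\rm(i)} Along a subsequence, $u^\delta\wto u$ weakly-$*$ in $L^\infty(0,T;H^1(\Omega))$, $F^\delta\to F$ strongly in $W^{1,q}(0,T;L^q(\Omega))$ for all $q<\infty$, and $b^\delta(t)\wto b(t)$ in $L^2(\partial\Omega)$ for all $t$. We have $u\in L^\infty(0,T;V)$, and $\nabla u$, $F$, $\partial_tF$ are bounded. For a.a.\ $t$ and all $\psi\in V$,
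\begin{gather}
\int_\Omega\Big(\sigma_{\rm hom}\cof F:\nabla\psi+(\theta-\lambda)\cof F:\nabla(P_1\psi)+\cof F\,\mathbf P_2\cdot\psi\Big)dx=\int_{\partial\Omega}b\cdot\psi\,d\gamma,\label{macro}\\
\partial_tF=GF,\qquad F(0)=I.\label{macrogrowth}
\end{gather}

{\rm(ii)} Suppose that this $F$ satisfies
\begin{equation}\label{K}
\|\nabla v\|_\Omega\le C\|\sym(\nabla vF(t)^{-1})\|_\Omega\qquad\text{for all }v\in V,\ t\in[0,T].
\end{equation}
Then $(u,F)$ is the only solution of \eqref{macro}, \eqref{macrogrowth} with load $b$ and bounded displacement gradient. If $\int_{\partial\Omega}b^\delta(t)\cdot\psi$ converges along the whole sequence for all $t$ and all $\psi\in V$, then the whole sequence $(u^\delta,F^\delta)$ converges.
\end{theorem}

\begin{proof}
(i) The $b^\delta$ are bounded in $C^\gamma([0,T];L^2(\partial\Omega))$. With Lemmas~\ref{lem:apriori} and~\ref{lem:strong} we can therefore fix a subsequence along which $u^\delta\wto u$ weakly-$*$ and, for all $t$, $b^\delta(t)\wto b(t)$ and $F^\delta(t)\to F(t)$ in $L^2(\Omega)$. Then $F$ takes values in $\K$, and $u\in L^\infty(0,T;V)$ by \eqref{spaces}. The cell averages $\fint_YU^\delta dy$ are uniformly bounded and converge to $\nabla u$ as distributions, so $\nabla u$ is bounded.

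Fix a regular $t$ and any further subsequence satisfying \eqref{cluster}. Lemma~\ref{lem:freeze} with $H=F^{\delta'}(t)$ and $\delta'\to0$ shows that $U^\delta(t)\to U$ strongly. By \eqref{lip} and \eqref{unfolded}, at time $t$,
\[
\Sigma(U^\delta,F^\delta)\to\Sigma(U,F),\qquad \partial_tF^\delta\to\mathcal R(U,F)\qquad\text{strongly in }L^2 .
\]
Let $\psi\in V$ and $\psi_1\in C_c^\infty(\Omega;C^\infty_{\rm per}(Y))^d$. In \eqref{unfolded} we take $\varphi^\delta=\psi+\delta\psi_1(x,x/\delta)+c_\delta$, with constants $c_\delta\to0$ chosen so that $\varphi^\delta\in V_\delta$. By (A3) the limit is
\begin{equation}\label{twoscale}
\big\langle\Sigma(U,F),\nabla\psi+\nabla_y\psi_1\big\rangle=\int_{\partial\Omega}b\cdot\psi-\int_\Omega\cof F\,\big((\theta-\lambda)\nabla P_1+\mathbf P_2\big)\cdot\psi .
\end{equation}
Take first $\psi=0$. Since $\int_Y\nabla_y\psi_1\,dy=0$, we find that for a.a.\ $x$ the function $v_1(x,\cdot)$ solves \eqref{cell} with $H=F$, $A=\ve(\nabla v,F)$ and $p=P_1$, so that $e=\ve(U,F)$. The choice $\psi_1=0$ now gives \eqref{macro}, and we have $\mathcal R(U,F)=GF$, in both cases with $v$ in place of $u(t)$.

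It remains to replace $v$ by $u(t)$. Let $v'$ be the limit along another subsequence at the same time. We subtract \eqref{macro} for $v$ and $v'$ and test with $v-v'$. By \eqref{elliptic}, $\sym(\nabla(v-v')F^{-1})=0$. Thus $S(t)=\sym(\nabla vF(t)^{-1})$ does not depend on the further subsequence, and $\sym(\nabla u^\delta(t)F(t)^{-1})\wto S(t)$ along the subsequence fixed at the start. Dominated convergence in $t$ gives $S=\sym(\nabla uF^{-1})$ a.e. Since $\sigma_{\rm hom}$ and $G$ depend on $v$ only through $S(t)$, for a.a.\ $t$ the function $u(t)$ satisfies \eqref{macro} and $\partial_tF^\delta(t)\to(GF)(t)$ in $L^2(\Omega)$. As $\partial_tF^\delta$ is uniformly bounded, this yields \eqref{macrogrowth} and the convergence in $W^{1,q}(0,T;L^q(\Omega))$.

(ii) Let $(u',F')$ be another solution with $\nabla u'$ bounded. By \eqref{macrogrowth}, $F'$ takes values in $\K$. We subtract the equations \eqref{macro} and test with $w=u-u'$. By \eqref{K}, \eqref{elliptic} and the Lipschitz dependence of the coefficients on $F$,
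\[
\|w\|_{H^1(\Omega)}^2\le C\|\sym(\nabla wF^{-1})\|^2\le C\|F-F'\|\,\|w\|_{H^1(\Omega)}.
\]
Hence $\|\partial_t(F-F')\|\le C(\|\nabla w\|+\|F-F'\|)\le C\|F-F'\|$. Gronwall's lemma gives $F=F'$, and then $u=u'$. If the loads converge, then by (i) every subsequence has a further subsequence converging to this unique solution.
\end{proof}

\begin{remark}
Equation \eqref{macro} is \cite[(63)]{BKP} for $\lambda=0$. For $\lambda=1$ it is \cite[(64)]{BKP}, the weak macroscopic problem that is solved numerically there. In both, \cite{BKP} writes for $b$ the expression $b^\delta$ with $F$ in place of $F^\delta$. If $b$ has this form and $P_1\Div\cof F=0$, integration by parts gives the strong form \cite[(54)]{BKP} for either $\lambda$. The boundary term vanishes if the whole boundary is clamped, or if $f=0$ and $(1-\lambda)P_1=0$ on $\partial\Omega$. The boundedness of $\nabla u$, an additional assumption in \cite{BKP}, is automatic for the limit.
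\end{remark}

\begin{remark}\label{rem:K}
Inequality \eqref{K} holds if $C_K(e^{dMT}-1)<1$, where $C_K$ is the constant in the classical inequality $\|\nabla v\|_\Omega\le C_K\|\sym\nabla v\|_\Omega$ on $V$. This follows from $|F^{-1}-I|_{\rm op}\le e^{dMT}-1$. It holds for every $T$ if $d=2$ and $V=H^1_0(\Omega)^2$, by the usual null Lagrangian argument. Indeed, $|Q|^2\le2|\sym Q|^2+2\det Q$ for $2\times2$ matrices. Take $Q=\nabla vF^{-1}$, multiply by $\det F$, and use $\int_\Omega\det\nabla v\,dx=0$.
\end{remark}

\section{Explicit solutions}\label{sec:examples}

The following examples show that the corrections (1)--(3) of the introduction are needed. In both, $d=2$, the growth is stress based, $\eta=1$, $\tau=0$, $P_2=0$, and $M$ is so large that the truncation is inactive. To have explicit microscopic solutions we take $Y_c=\emptyset$. Neither the assumptions nor the arguments of \cite{BKP} require the presence of a void.

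\subsection{A layered tissue: the pressure term and the boundary load}

Let $\lambda=0$, $\Omega=Y=(0,1)^2$ and $\Gamma_N=\{x_1=1\}$, with $u^\delta\cdot N=0$ on the other three sides. Let $f=(1,0)$, let $P_1=p$ be constant, and
\[
\E A:A=(A_{11}+\nu A_{22})^2+A_{22}^2+2A_{12}^2,\qquad \nu=\nu(x_1,y_1)\in[1,3].
\]
We look for $u^\delta=(u_1(t,x_1),0)$ and $F^\delta={\rm diag}(\alpha,\beta)$, with $\alpha,\beta$ constant on each column of cells. The stress is diagonal, with
\[
\sigma_{11}=\frac{1+\partial_1u_1}{\alpha}-1+\nu\Big(\frac1\beta-1\Big),\qquad \sigma_{22}=\nu\sigma_{11}+\frac1\beta-1 .
\]
Let $\beta_*$ be the value of $\beta$ in the last column and $\bar\nu$ the mean of $\nu$ over the part of a column that lies in $\Omega$. For small $T$, \eqref{weak} and \eqref{growth} reduce to
\[
\beta(\sigma_{11}+p)=(1+p)\beta_*,\qquad \partial_t\alpha=\sigma_{11}\alpha,\qquad \partial_t\beta=\bar\nu\big((1+p)\beta_*-p\beta\big)+1-\beta .
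\]
The equations for $\beta$ are linear and give $\beta=1+\bar\nu t+O(t^2)$ uniformly in $\delta$. This determines in turn $\sigma_{11}$, $\alpha$ and $u_1$, with $u_1(t,0)=0$. The mean stress stays close to ${\rm diag}(1,\bar\nu)$, so the positive part in $g$ is inactive. The gradient is uniformly bounded, so \eqref{bound} holds. The proof of Theorem~\ref{main} shows that $\sigma_{\rm hom}$ is the weak limit of $\sigma^\delta$.

First let $p=1$ and $\nu=1+x_1$. In the limit $\beta=1+(1+x_1)t+O(t^2)$ depends on $x_1$, while $\beta(\sigma_{{\rm hom},11}+1)$ does not. The first component of $\Div(\sigma_{\rm hom}\cof F)$ is therefore $-\partial_1\beta\neq0$. According to \cite[(54)]{BKP} it would vanish.

Now let $p=0$, so that $\lambda$ is irrelevant, and $\delta=2/n$. Let $\nu=1$ for $y_1<1/2$ and $\nu=3$ for $y_1>1/2$. For even $n$ all columns have $\bar\nu=2$, and $\sigma_{11}=1$. For odd $n$ the last column is cut in half and has $\bar\nu=1$. Then $\beta_*=1+t$, whereas $\beta=1+2t$ in all other columns, so that
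\[
\sigma_{{\rm hom},11}=\frac{1+t}{1+2t}.
\]
The boundary condition in \cite[(54)]{BKP} would give $\sigma_{{\rm hom},11}=1$. Moreover, the whole sequence does not converge.

\subsection{A homogeneous tissue: loss of uniqueness}

Let $\Omega$ be the unit disc, $\Gamma_D=\emptyset$, $P_1=0$, $T=5$, and let $\E$ be the identity on symmetric matrices. The microscopic and macroscopic problems then have the same affine solutions. Put
\[
F(t)=F_3F_2F_1,\qquad F_i=I+s_i(t)\,a_i\otimes a_i,\qquad a_1=(1,3),\quad a_2=(1,-3),\quad a_3=(1,0).
\]
The smooth functions $s_1,s_2,s_3$ increase from $0$ to $1$, $1$, $86/5$ during $[0,1]$, $[1,2]$, $[3,4]$ respectively, and are constant otherwise. Then $G=\dot FF^{-1}$ is a nonnegative multiple of $a_i\otimes a_i$ on the $i$-th interval and vanishes elsewhere. For $t\le3$, $F$ is a product of two symmetric positive definite matrices, so ${\rm tr}\,F>0$. With $s=1+s_3$,
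\[
F=\begin{pmatrix}-5s&-24s\\24&91\end{pmatrix}\ \text{ for }t\ge2,\qquad\text{and hence}\qquad {\rm tr}\,F=0\ \text{ for }t\ge4 .
\]
Let $\sigma=G-{\rm diag}(0,\mu)$, where $\mu\ge0$ is smooth, $\mu=0$ for $t\le2$, and $\mu=1+s(1+G_{11})$ for $t\ge3$. Then $[\sigma]_+=G$. For $t\ge3$ the matrix $(I+\sigma)F=(1+G_{11})\,{\rm diag}(1,-s)F$ is symmetric. With $R$ the rotation by $\pi/2$, set
\[
f=\frac{\sigma\cof F\,N}{|\cof F\,N|},\qquad u(t,x)=\big((I+\sigma+\omega(t)R)F-I\big)x .
\]
For any $\omega$ we have $\ve(\nabla u,F)=\sigma$, so the equilibrium equations and the growth law hold. The condition $u(t)\in V$ means that $\nabla u$ is symmetric, and the skew part of $RF$ is $\frac12({\rm tr}\,F)R$. This condition determines a continuous $\omega$ on $[0,3]$, gives $\omega=0$ on $[3,4)$, and leaves $\omega$ \emph{arbitrary} on $[4,5]$.

So there are infinitely many macroscopic solutions with bounded gradient, and each is also a family of microscopic solutions satisfying \eqref{bound}. Since $F$ does not depend on $x$, corrections (1) and (2) have no effect here, and the example contradicts the uniqueness assertion of \cite[Theorem~3.1]{BKP} as printed. For $t\ge4$ the function $RFx\in V$ violates \eqref{K}. The strains in this example are large, but no assumption of the theorem excludes them.

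\section{Conclusions}

The homogenization of the growth model follows from one elliptic estimate with frozen coefficients and from Gronwall's lemma. A Korn inequality with variable coefficients enters only the uniqueness statement, where it cannot simply be omitted. We have not decided whether \eqref{K} holds for all times in clamped tissues other than those of Remark~\ref{rem:K}. As in \cite{BKP}, the cell-wise bound \eqref{bound} remains an assumption.

\appendix

\section{Extension, Korn's inequality and periodic unfolding}

\noindent\textbf{(A1) Extension into the voids} \cite[Chapter~I, Lemma~4.1]{OSY}. There is a bounded linear extension $v\mapsto\hat v$ from $H^1(Y_w)^d$ to $H^1(Y)^d$ with
\[
\|\nabla\hat v\|_Y\le C\|\nabla v\|_{Y_w},\qquad \|\sym\nabla\hat v\|_Y\le C\|\sym\nabla v\|_{Y_w}.
\]
By scaling, these estimates hold on each complete cell with the same constant.

\medskip
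\noindent\textbf{(A2) Star-shaped domains.} Let $D$ be a bounded domain that is star-shaped with respect to every point of a ball $B\subset D$, with $\diam D\le L\diam B$. Then
\[
\|\nabla v\|_D\le C_L\big(\|\sym\nabla v\|_D+\|\nabla v\|_B\big)\qquad\text{for }v\in H^1(D)^d,
\]
see \cite{KO} and \cite[Chapter~I, \S2]{OSY}. After scaling to unit diameter, $D$ is a Lipschitz domain with constants depending only on $L$ and $d$, see \cite[\S1.1.8]{Mazya}. The Sobolev extension theorem and Poincar\'e's inequality therefore give an extension $\tilde v\in H^1_{\rm loc}(\R^d)^d$ with $\|\nabla\tilde v\|_{\R^d}\le C_L\|\nabla v\|_D$.

\medskip
\noindent\textbf{(A3) Periodic unfolding} \cite{CDDGZ,CDG}, see also \cite{Allaire,Nguetseng}. For $y\in Y$ put $\T v(x,y)=v(\delta\xi+\delta y)$ if $x$ lies in the complete cell $\delta(Y+\xi)$, and $\T v(x,y)=0$ if $x\in\Lambda_\delta$. This operator preserves products, and
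\[
\frac1{|Y|}\int_{\Omega\times Y}\T v=\int_{\Omega\setminus\Lambda_\delta}v,\qquad \frac1{|Y|}\int_{\Omega\times\Gamma}\T v=\delta\int_{\Gamma^\delta}v,\qquad \delta^{1/2}\|v\|_{\Gamma^\delta}\le C\big(\|v\|_\Omega+\delta\|\nabla v\|_\Omega\big).
\]
For $v\in L^2(\Omega)$ we have $\T v\to v$ in $L^2(\Omega\times Y)$. For $v\in H^1(\Omega)$ and $\phi\in C_c^\infty(\Omega;C^\infty_{\rm per}(Y))$,
\[
\T v\to v\ \text{ in }L^2(\Omega\times\Gamma),\qquad \T\nabla\big(v+\delta\phi(x,x/\delta)\big)\to\nabla v+\nabla_y\phi\ \text{ in }L^2(\Omega\times Y).
\]
If $v^\delta\wto v$ in $H^1(\Omega)$, then along a subsequence $\T\nabla v^\delta\wto\nabla v+\nabla_yv_1$ in $L^2(\Omega\times Y)$ for some $v_1\in L^2(\Omega;H^1_{\rm per}(Y))$.

\end{document}
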